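# Statistical Mechanics from Local Envariance: An Exact Law for Interacting Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ojha, Sardana and Ghosh [Phys. Rev. A **113**, 042221 (2026)], following Deffner and Zurek, obtain the grand canonical weights from exact envariance of a whole energy shell, a negligible coupling and an assumed expansion of the bath entropy. We replace these inputs by one local condition. Let a subsystem be coupled with any strength to an interacting lattice bath with aperiodic dynamics. Let $\mathcal F(\delta)$ be the worst fidelity with which the environment can undo a local, number-conserving unitary that violates energy conservation by less than $\delta$. We prove that every thermal state obeys $\mathcal F(\delta)=\operatorname{sech}(\beta\delta/2)$ exactly, whatever the interaction, dimension or phase. Conversely, away from zero temperature, a stationary state with $\mathcal F(\delta)\to1$ as $\delta\to0$ is a mixture of grand canonical states. No homogeneity, clustering or ergodicity of the state is assumed. The Bose–Einstein, Fermi–Dirac and Saha laws follow.

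## I. Introduction

Since Boltzmann and Gibbs, equilibrium statistical mechanics has rested on the postulate of equal a priori probabilities. Zurek's envariance [1] offers a replacement: if the environment can undo an operation on a system, that operation cannot have changed the system's state. Deffner and Zurek used this symmetry to characterize the microcanonical and canonical states [2]. Ojha, Sardana and Ghosh extended the argument to the grand canonical state and to quantum statistics [3]. Horchani has since refuted their Gibbs-factor and Saha corrections, while leaving the quantum distributions intact [4].

The derivation in Ref. [3] requires exact envariance under all unitaries of a macroscopic energy shell. It also neglects the coupling to the bath. Temperature does not come from envariance there, but from an assumed expansion of the bath entropy.

Rigorous results on typicality and equivalence of ensembles [5–7] likewise start from a full energy shell. Singh and Cerf [8] obtain mixtures of thermal product states, with finite-size errors, from invariance under all energy-preserving unitaries of $N$ qudits. For infinite interacting systems, the closest results derive the Kubo–Martin–Schwinger (KMS) condition from other principles. Dynamical stability suffices if commutators and correlations decay in time [9]. Passivity suffices for clustering states, or when imposed on all tensor powers [10]. The algebraic theory of the chemical potential also assumes clustering [11].

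Here we ask how well the environment can undo *local* operations that conserve energy only up to a tolerance $\delta$. In equilibrium the answer is universal:
$$\mathcal F(\delta)=\operatorname{sech}(\beta\delta/2).\tag{1}$$
The limit $\delta\to0$ of the same quantity characterizes equilibrium. To our knowledge both statements are new.

The argument is arranged as follows.

1. **Local envariance.** Section II defines $\mathcal F$ and compares our hypothesis with that of Ref. [3].
2. **The envariance law.** Section III states the theorem.
3. **Temperature.** Section IV proves Eq. (1).
4. **The grand canonical state.** Section V proves the converse.
5. **Quantum statistics.** Section VI obtains the Bose–Einstein, Fermi–Dirac and Saha laws.

## II. The Principle of Local Envariance

### A. Example: a two-level system

Take a qubit with gap $\delta$, entangled with its environment in the state $\sqrt p\,|00\rangle+\sqrt{1-p}\,|11\rangle$, where $(1-p)/p=e^{-\beta\delta}$. If the qubit is flipped, the best reply of the environment is to flip its own qubit. The overlap with the initial state is then
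$$2\sqrt{p(1-p)}=\operatorname{sech}(\beta\delta/2).\tag{2}$$
We shall show that no operation on a thermal many-body system does worse. We shall also show that every aperiodic bath contains such a qubit to arbitrary accuracy.

### B. Setting

The system $S$ consists of a subsystem $\mathcal C$ and a bath $\mathcal B$, with
$$H=H_{\mathcal C}+H_{\mathcal B}+H_{\rm int}.\tag{3}$$

- The bath occupies $\mathbb Z^d$, with finitely many spin or fermion states per site. $H_{\mathcal B}$ is translation invariant and of finite range. Its quasi-local algebra $\mathfrak B$ is simple.
- The subsystem has a separable Hilbert space and any self-adjoint $H_{\mathcal C}$. Its algebra consists of the compact operators plus multiples of the identity. The algebra $\mathfrak A$ of $S$ is its tensor product with $\mathfrak B$. Tensor products are graded when fermions are present.
- An operator is *local* if it involves only $\mathcal C$ and finitely many sites. $H_{\rm int}\in\mathfrak A$ is local and self-adjoint, of any norm.
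- Every term of $H$ conserves $r\ge0$ commuting integer charges $N=(N_1,\dots,N_r)$. Each is a subsystem charge plus a sum of identical on-site charges. Fermion parity is one of the rotations $e^{i\theta\cdot N}$.

Write $\alpha_t$ for the time evolution and $\gamma_\theta$ for the charge rotations [12]. An operator has *charge* $q$ if $\gamma_\theta(A)=e^{iq\cdot\theta}A$, and is *neutral* if $q=0$. A state is *stationary* if it is invariant under $\alpha$ and $\gamma$.

We assume throughout that the bath is **aperiodic**: on the isolated bath, $\alpha_t\gamma_\theta$ is the identity only for $t=0$ and $\theta\in2\pi\mathbb Z^r$. The Hubbard and XXZ models with their particle number are examples. On their one-particle states $\alpha_t\gamma_\theta$ acts as $e^{i(tE(p)+\theta)}$, with a nonconstant band $E(p)$.

### C. The envariance fidelity

Let $|\Psi\rangle$ purify a state $\omega$ of $S$. The environment comprises all operators commuting with $\mathfrak A$. For a unitary $U\in\mathfrak A$, set
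$$F(\omega,U)=\sup_V|\langle\Psi|VU|\Psi\rangle|=\tfrac12\inf_T\,\omega\big(T+U^\dagger T^{-1}U\big).\tag{4}$$
Here $V$ runs over unitaries of the environment and $T$ over positive invertible elements of $\mathfrak A$, which may be taken local. The second equality is the Uhlmann–Alberti theorem [13]. It shows that $F$ is concave and weak\* upper semicontinuous in $\omega$. The first expression shows that $F$ is norm continuous in $U$, and that $\|\omega(U^\dagger\cdot U)-\omega\|\le2\sqrt{1-F^2}$.

Define
$$\mathcal F_\omega(\delta)=\inf\{F(\omega,U):\ U\text{ local and neutral},\ \|[H,U]\|<\delta\}.\tag{5}$$
We call $\omega$ **locally envariant** if $\mathcal F_\omega(\delta)\to1$ as $\delta\to0$.

The infimum is unchanged if quasi-local $U$ are admitted. Indeed, the local operators in the domain of $[H,\cdot]$ form a core. If neutral local $Y_n$ converge to $U$ in graph norm, so do the local unitaries $Y_n(Y_n^\dagger Y_n)^{-1/2}$.

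*Logical status.* Consider the maximally entangled state of a finite energy shell with $\Omega$ levels and fixed charge. Taking $V$ to be the complex conjugate of $U$ gives $F\ge\Omega^{-1}\sum_{k,l\in\rm shell}|U_{lk}|^2$. Since $\sum_l(E_l-E_k)^2|U_{lk}|^2\le\delta^2$, Chebyshev's inequality yields
$$F\ge1-w(\eta)-\delta^2/\eta^2,\tag{6}$$
where $w(\eta)$ is the fraction of levels within $\eta$ of an edge of the shell. A smooth level density, as assumed in Ref. [3], makes $w(\eta)$ small for small $\eta$ in large volumes. Every infinite-volume limit is then locally envariant. Our hypothesis is therefore weaker than theirs.

## III. The Envariance Law

### A. Thermal and cold states

For a stationary state $\omega$, define positive measures by
$$\omega(A^\dagger\alpha_t(A))=\int e^{iEt}\,dm_A^+(E),\qquad \omega(\alpha_t(A)A^\dagger)=\int e^{iEt}\,dm_A^-(E).\tag{7}$$
*Filtering* $A$ with $u(E)=\int f(t)e^{iEt}dt$ means replacing it by $\int f(t)\alpha_t(A)\,dt$. This multiplies $m_A^\pm$ by $|u|^2$. We say that $A$ has *band* $I$ if its Arveson spectrum lies in $I$, so that filters supported outside $I$ annihilate it. Bands add under products.

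A stationary state is **thermal** with parameters $(\beta,\nu)\in\mathbb R^{1+r}$ if
$$dm_A^+=e^{\beta E-\nu\cdot q}\,dm_A^-\quad\text{for every }A\text{ of charge }q.\tag{8}$$
This is the KMS condition for the generator $\beta H-\nu\cdot N$ [12], with $\nu=\beta\mu$.

A stationary bath state is **cold** if it is a ground state of $\kappa_0H_{\mathcal B}+\kappa\cdot N$ for some real $(\kappa_0,\kappa)\ne0$. This means that $m_A^+$ always vanishes where $\kappa_0E+\kappa\cdot q<0$.

Let $\mathcal T$ and $\mathcal Z$ be the sets of thermal and cold bath states. They are disjoint. Otherwise Eq. (8), applied to $A$ and $A^\dagger$, would force $\kappa_0E+\kappa\cdot q=0$ on every support. Since $\mathfrak B$ is simple, $\alpha_{\kappa_0t}\gamma_{\kappa t}$ would then be trivial, contrary to aperiodicity.

The same argument shows that each $\varphi\in\mathcal T$ has unique parameters $\beta(\varphi),\nu(\varphi)$. These sets and functions are Borel, because the defining conditions are closed jointly in the state and the parameters.

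### B. Sampling the bath

Let $\mathfrak A_\infty$ describe $S$ together with infinitely many uncoupled replicas of the bath. There, $H$ and "neutral" refer to the total energy and charge.

*Construction.* For a local operator of $\mathfrak A_\infty$, let $j_x$ place the part on replica $i$ into the real bath, translated by $x_i$. When the pieces are far apart, $j_x$ is an isometric homomorphism that preserves charges and commutators with $H$. For any state $\omega$, any $U$ admitted in Eq. (5) for the replica system, and any local $T$, we therefore have
$$2\mathcal F_\omega(\delta)\le\omega\big(j_x(T+U^\dagger T^{-1}U)\big).$$

Average over independent $x_i$ in a cube, and let the cube grow along a convergent subsequence. Overlapping positions have vanishing probability. We obtain a state $\omega'$ of $\mathfrak A_\infty$ with $\mathcal F_\omega\le\mathcal F_{\omega'}$.

Next, average $\omega'$ over independent charge rotations and independent times in $[-\tau,\tau]$ on every factor, including $S$. Take a limit point $\omega_\infty$ as $\tau\to\infty$. These operations are symmetries of the replica system, so concavity and semicontinuity show that $\mathcal F$ does not decrease.

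The state $\omega_\infty$ is symmetric in the replicas. By the quantum de Finetti theorem with a spectator system [14], applied to the commuting neutral subalgebras of the factors, it has the form
$$\omega_\infty=\int\psi_\varphi\,d\Pi(\varphi),\qquad\psi_\varphi=\omega_\varphi\otimes\varphi\otimes\varphi\otimes\cdots,\tag{9}$$
with $\Pi$ unique and $\omega_\varphi$ unique almost everywhere. We have shown that
$$\mathcal F_\omega(\delta)\le\mathcal F_{\omega_\infty}(\delta).\tag{10}$$

We call $\Pi$ a **sampling measure** of $\omega$. Separate invariance of two replicas gives $\int|\varphi(\alpha_tA-A)|^2d\Pi=0$, so almost every $\varphi$ is stationary. By uniqueness, so is almost every $\omega_\varphi$. If $\omega$ is stationary, then $\omega=\int\omega_\varphi\,d\Pi$.

*Readout.* Call $\sigma(\varphi)=\varphi^{\otimes m}(D)$ a *polynomial* when $D$ is neutral and self-adjoint. By the Stone–Weierstrass theorem, polynomials are dense in the real continuous functions of stationary $\varphi$.

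Let $\bar D$ be the mean of $D$ over many disjoint, otherwise unused blocks of replicas. It commutes with all other operators in use, and its variance about $\sigma(\varphi)$ in $\psi_\varphi$ tends to zero uniformly. Filtering gives it an arbitrarily narrow band around zero without changing $\sigma$. We call $\bar D$ a *readout* of $\sigma$.

### C. Statement

**Theorem.** *Let $\omega$ be any state of $S$ and $\Pi$ a sampling measure of $\omega$.*

*(i) For every $\delta>0$,*
$$\mathcal F_\omega(\delta)\le\Pi(\mathcal Z)+\int_{\mathcal T}\operatorname{sech}\frac{\beta(\varphi)\delta}{2}\,d\Pi(\varphi).\tag{11}$$

*(ii) If $\omega$ is thermal, then $\mathcal F_\omega(\delta)=\operatorname{sech}(\beta\delta/2)$ for every $\delta>0$.*

*(iii) Let $\omega$ be stationary with $\Pi(\mathcal Z)=0$. Then $\omega$ is locally envariant if and only if it is a mixture of thermal states. In that case almost every $\omega_\varphi$ is thermal for the full Hamiltonian (3), with the parameters of $\varphi$, and Eq. (11) is an equality.*

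*(iv) For a translation-invariant stationary state of the bath alone with $\Pi(\mathcal Z)=0$, Eq. (11) is always an equality. In particular, a translation-ergodic stationary state that is neither thermal nor cold has $\mathcal F_\omega\equiv0$.*

## IV. Temperature from Envariance

### A. The reply of the environment

Let $\omega$ be thermal, and let $U$ be a neutral unitary with $\|[H,U]\|<\delta$. Then $m_U^+$ and $m_U^-$ are probability measures with second moments at most $\delta^2$. Put $\bar m=(m_U^++m_U^-)/2$.

Let $J$ and $\Delta$ be the modular conjugation and modular operator of $\omega$. The environment can apply the mirror image $V=JUJ$. By Eq. (8),
$$F(\omega,U)\ge\langle U\Psi|\Delta^{1/2}|U\Psi\rangle=\int e^{-\beta E/2}dm_U^+=\int\operatorname{sech}\frac{\beta E}{2}\,d\bar m\ge\operatorname{sech}\frac{\beta\delta}{2}.\tag{12}$$
The last step is Jensen's inequality in the variable $E^2$. It applies because
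$$\operatorname{sech}\sqrt y=\prod_{k\ge1}\Big(1+\frac{4y}{(2k-1)^2\pi^2}\Big)^{-1}$$
is decreasing and log-convex. Symmetrizing in this way is familiar from bounds based on fluctuation theorems [15].

### B. An oscillator inside the bath

To attain Eq. (12) we need a nearly decoupled qubit, although the bath may have no sharp transitions. We first build an oscillator. Appendices A and B prove the following two lemmas.

**Lemma 1.** *Let $\varphi$ be a stationary bath state that is not cold, and let $\varepsilon,a,b>0$. If $\varphi$ is thermal, assume $a/b=e^{\beta\varepsilon}$. For every $\eta>0$ there is a neutral $X$ on some number $n$ of replicas, with band $[\varepsilon-\eta,\varepsilon+\eta]$, such that*
$$|\varphi^{\otimes n}(X^\dagger X)-a|<\eta,\qquad|\varphi^{\otimes n}(XX^\dagger)-b|<\eta.$$

Thus a nonthermal state can imitate every temperature. For $\varphi\notin\mathcal T\cup\mathcal Z$ we accordingly set $\beta(\varphi)=\beta_0$, an arbitrary positive constant.

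**Lemma 2.** *Fix $\varepsilon>0$ and a compact set $K$ of stationary, non-cold states on which $\beta$ is continuous and nonzero. There are neutral unitaries $W_k(z)$, norm continuous in $z\in\mathbb C$, such that for all $\varphi\in K$ and all finite families $t_l,z_l$,*
$$\lim_{k\to\infty}\psi_\varphi\Big(\prod_l\alpha_{t_l}(W_k(z_l))\Big)=\Big\langle\prod_lW(e^{i\varepsilon t_l}z_l)\Big\rangle.\tag{13}$$
*For each $k$ they act on finitely many replicas, not including the first. The bracket is the oscillator state with weights proportional to $e^{-|\beta|\varepsilon n}$. For $\beta>0$, $W(z)=e^{i(zc^\dagger+\bar zc)}$. For $\beta<0$, $W(z)$ is the transpose of this operator in the number basis.*

*If instead $\beta=0$ on $K$, the same holds with $W(z)=e^{i(z\zeta+\bar z\bar\zeta)}$, where $\zeta$ is a standard complex Gaussian variable.*

*Passing to the limit.* Consider any expression built from the $\alpha_t(W_k(z))$ and from fixed neutral operators on $S$ and the first replica. We allow sums, products, adjoints, integrals against $L^1$ functions, and continuous functions of self-adjoint elements.

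Its expectation in $\psi_\varphi$ converges to that of the same expression in $\omega_\varphi\otimes\varphi\otimes\langle\cdot\rangle$. This follows from Eq. (13) by dominated convergence and polynomial approximation, since each expression is bounded uniformly in $k$. Recall also that every finite matrix in the number basis equals $W[h]=\int h(z)W(z)\,d^2z$ for a Schwartz function $h$. We define $W_k[h]$ in the same way.

### C. The hardest operation to undo

We now prove part (i). Fix $\varepsilon<\delta$ and a set $K$ as in Lemma 2, with $\beta\neq0$.

*Construction.* Choose $h$ so that, for $\beta>0$,
$$v:=W[h]=\sum_{m=0}^{M-1}|2m+1\rangle\langle2m|.$$
For $\beta<0$ the same $h$ gives the transpose. In both cases $v$ is a partial isometry with
$$v^2=0,\qquad\alpha_t(v)=e^{i\varepsilon t}v,\qquad\langle v^\dagger v\rangle=e^{\beta\varepsilon}\langle vv^\dagger\rangle.$$

Let $f$ be a Gaussian probability density so broad that $\|f'\|_1\le\eta$. Let $g$ be a real smooth function supported in $(0,2)$ with $g(1)=1$. Define
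$$x_k=\int f(t)e^{-i\varepsilon t}\alpha_t(W_k[h])\,dt,\qquad Q_k=x_k^\dagger x_k-x_kx_k^\dagger,$$
$$v_k=g(-Q_k)\,x_k\,g(Q_k),\qquad U_k=\exp\big[\tfrac{i\pi}{2}(v_k+v_k^\dagger)\big].$$
Both $x_k$ and $v_k$ have limit $v$. Since $g(y)g(-y)=0$, we have $v_k^2=0$ exactly.

*Energy cost.* Integration by parts gives $\|[H,x_k]-\varepsilon x_k\|\le\eta\|h\|_1$. Hence $[H,Q_k]=O(\eta)$, and the Fourier representation of $g$ gives $[H,g(\pm Q_k)]=O(\eta)$. Thus $[H,v_k]=\varepsilon v_k+O(\eta)$ in norm, with constants depending only on $h$ and $g$.

Let $P$ be the range projection of $v_k$ in a faithful representation. Then $[P,v_k]=v_k$ and $[P,v_k^\dagger]=-v_k^\dagger$. So $[H,\cdot]$ and $\varepsilon[P,\cdot]$ agree on the exponent of $U_k$ up to $O(\eta)$. Duhamel's formula gives
$$\|[H,U_k]\|\le\varepsilon\|[P-\tfrac12,U_k]\|+O(\eta)\le\varepsilon+O(\eta).\tag{14}$$
We fix $\eta$ so that this is below $\delta$ for all $k$.

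*Fidelity.* In Eq. (4) take $T=\exp(-\bar DQ_k/2)$, with $\bar D$ a readout of $\sigma$. Together with Eq. (10), this gives
$$\mathcal F_\omega(\delta)\le\frac12\int\psi_\varphi\Big(e^{-\sigma(\varphi)Q_k/2}+U_k^\dagger e^{\sigma(\varphi)Q_k/2}U_k\Big)\,d\Pi.\tag{15}$$
The bound extends from polynomials to bounded Borel $\sigma$ by approximation. Choose $\sigma=\beta\varepsilon$ on $K$ and $\sigma=0$ elsewhere. The complement of $K$ then contributes $1-\Pi(K)$.

On $K$, let $k\to\infty$. The limiting unitary exchanges the orthogonal projections $v^\dagger v$ and $vv^\dagger$. The contribution of each $\varphi\in K$ therefore tends to
$$e^{-\beta\varepsilon/2}\langle v^\dagger v\rangle+e^{\beta\varepsilon/2}\langle vv^\dagger\rangle+\langle1-v^\dagger v-vv^\dagger\rangle.$$
As $M\to\infty$ this tends to $\operatorname{sech}(\beta\varepsilon/2)$.

By Lusin's theorem, $K$ can exhaust the non-cold states with $\beta\ne0$ up to arbitrarily small measure. States with $\beta=0$ contribute $1=\operatorname{sech}0$. Letting $\beta_0\to\infty$ and $\varepsilon\uparrow\delta$ proves Eq. (11). ∎

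### D. Equality

*Part (ii).* For $G=\beta H-\nu\cdot N$, the KMS condition is equivalent to
$$\omega(A^\dagger[G,A])\ge\omega(A^\dagger A)\ln\frac{\omega(A^\dagger A)}{\omega(AA^\dagger)}$$
for all $A$ in a core [12]. These inequalities define a closed convex set. They are preserved by $j_x$ and by the symmetries used in Sec. III B. Hence $\omega_\infty$ is KMS on the replicas.

Write its KMS identity for two operators on the first replica, attaching to one of them a neutral $D$ on other replicas. The result says that the KMS defect of $\varphi$ integrates to zero against every polynomial. So almost every $\varphi$ is thermal with the parameters of $\omega$. Equations (11) and (12) now give (ii). ∎

*Part (iv).* Restricting Eq. (9) to one replica gives $\omega=\int\varphi\,d\Pi$. Concavity and Eq. (12) then give the reverse of Eq. (11). If $\omega$ is ergodic, the mean ergodic theorem makes the two-replica marginal a product. Hence $\Pi$ is the point mass at $\omega$. ∎

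## V. The Grand Canonical State from Local Envariance

It remains to prove part (iii). A mixture of thermal states is locally envariant by concavity, Eq. (12) and dominated convergence.

Conversely, let $\omega$ be stationary and locally envariant, with $\Pi(\mathcal Z)=0$. By Eq. (11), $\Pi(\mathcal T)=1$. This controls only typical regions of the bath. To reach the subsystem and every individual region, we use the oscillator as an energy ladder, as is done with work reservoirs in quantum thermodynamics [16].

*Nearly conserved operators.* Let $X$ be neutral and act on $S$ and finitely many replicas, with $\|X\|\le1$ and $\|[H,X]\|\le\varepsilon$. For $R=(X+X^\dagger)/4$, the unitaries $R\pm i\sqrt{1-R^2}$ have commutators with $H$ of norm below $\varepsilon$, by the power series of the square root. Treating the imaginary part likewise, we write $X$ as a sum of four such unitaries. Hence, for every $A$,
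$$|\omega_\infty(AX-XA)|\le8\|A\|\sqrt{1-\mathcal F_\omega(\varepsilon)^2}.$$

Take $A$ to be $X^\dagger$ times a readout truncated to $[-1,1]$. Approximating an arbitrary Borel sign function gives
$$\int|\psi_\varphi(X^\dagger X-XX^\dagger)|\,d\Pi\le8\sqrt{1-\mathcal F_\omega(\varepsilon)^2}.\tag{16}$$

*Compensating each transition.* Let $Y$ be neutral, with compact band, acting on $S$ and the first replica. Choose a real $u\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}u(y-j)^2=1$. Let $Y_j$ be $Y$ filtered with $u(E/\varepsilon-j)$. Only finitely many $Y_j$ are nonzero.

The function $\sum_ju(y-j)e^{ij\theta}$ is $e^{i\theta y}$ times a smooth function of period one. The Fourier coefficients $c_m(\theta)$ of that function are absolutely summable, uniformly for $\theta\in[0,2\pi]$. Therefore
$$\Big\|\sum_jY_je^{ij\theta}\Big\|=\Big\|\sum_mc_m(\theta)\,\alpha_{(\theta+2\pi m)/\varepsilon}(Y)\Big\|\le C_0\|Y\|,\tag{17}$$
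with $C_0$ independent of $\varepsilon$.

Take a compact $K\subset\mathcal T$ as in Lemma 2, and define $S_j=W[h_j]$ as follows.

- For $\beta>0$, let $S_j=\sum|n-j\rangle\langle n|$, with both indices restricted to $0,\dots,M-1$.
- For $\beta<0$, use the same $h_j$, which give the transposes.
- For $\beta=0$, let $S_j=\chi_M(|\zeta|)(\bar\zeta/|\zeta|)^j$, where $\chi_M\in C_c^\infty(0,\infty)$ and $0\le\chi_M\uparrow1$.

In every case $\alpha_t(S_j)=e^{-ij\varepsilon t}S_j$, and
$$X_\infty=\sum_jY_j\otimes S_j\tag{18}$$
has band $[-\varepsilon,\varepsilon]$. Its norm is at most $C_0\|Y\|$ by Eq. (17). For $\beta\ne0$ this is because it is a compression of $\sum_jY_j\otimes L^j$, with $L$ a bilateral shift. For $\beta=0$ the bound holds pointwise in $\zeta$.

To realize $X_\infty$ on the replicas, start from $X_k'=\sum_jY_jW_k[h_j]$. Multiply on the right by $\min(1,C_0\|Y\|/|X_k'|)$. Then filter with $u_1(E/\varepsilon)$, where $u_1\in C_c^\infty$ equals one near $[-1,1]$. Neither step changes the limit $X_\infty$. The resulting $X_k$ obey
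$$\|X_k\|\le C_1\|Y\|,\qquad\|[H,X_k]\|\le C_1\varepsilon\|Y\|,$$
with $C_1$ independent of $k$, $M$ and $\varepsilon$. After rescaling $Y$, Eq. (16) applies to them.

*Emergence of the exponential weight.* Terms with different $j$ do not contribute to $\langle X_\infty^\dagger X_\infty\rangle$ or $\langle X_\infty X_\infty^\dagger\rangle$. As $M\to\infty$,
$$\langle S_j^\dagger S_j\rangle\to\min(1,e^{-\beta j\varepsilon}),\qquad\langle S_jS_j^\dagger\rangle\to\min(1,e^{\beta j\varepsilon}).$$
Restrict the integral in Eq. (16) to $K$. Let $k\to\infty$, then $M\to\infty$, then $\varepsilon\to0$. The right side tends to zero, so for almost every $\varphi\in K$,
$$\int\min(1,e^{-\beta E})\,dm_Y^+=\int\min(1,e^{\beta E})\,dm_Y^-,\tag{19}$$
where the measures refer to $\omega_\varphi\otimes\varphi$.

Countably many sets $K$ cover $\mathcal T$ up to a null set. Both sides of Eq. (19) are norm continuous in $Y$, so by separability one null set serves for all neutral $Y$. Applying Eq. (19) to all filtered versions of $Y$ gives $dm_Y^+=e^{\beta E}dm_Y^-$.

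*The chemical potential.* Let $A\in\mathfrak A$ have charge $q$ and compact band. The charges occurring in $\mathfrak B$ form a group, which is $\mathbb Z^r$ by aperiodicity. Choose $B\ne0$ on the first replica with charge $-q$ and compact band. A KMS state of a simple algebra is faithful, so $m_B^+\ne0$.

For $Y=AB$ we have $m_Y^\pm=m_A^\pm*m_B^\pm$. Using Eq. (8) for $\varphi$, we find
$$\big(m_A^+-e^{\beta E-\nu\cdot q}m_A^-\big)*m_B^+=0.$$
Both factors have entire Fourier transforms, so the first vanishes. Filtering extends this to every $A$ of charge $q$.

Thus $\omega_\varphi$ is thermal, and $\omega=\int\omega_\varphi\,d\Pi$ is a mixture of thermal states. Concavity and Eq. (12) give equality in Eq. (11). ∎

## VI. Bose–Einstein, Fermi–Dirac and Saha Laws

Let $\omega$ be stationary and locally envariant, with $\Pi(\mathcal Z)=0$. Assume that its restriction to $\mathcal C$ is a density matrix. The same then holds for almost every $\omega_\varphi$.

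*Ideal modes.* Let $H_{\rm int}=0$, and let $\mathcal C$ consist of modes with energies $E_k$ and charges $q_k$. As in Ref. [3], exchange symmetry fixes the allowed occupations. The operator $|\{n_k'\}\rangle\langle\{n_k\}|$ has a sharp energy and charge, so Eq. (8) gives
$$P_\varphi(\{n_k\})\propto\exp\Big[-\sum_kn_k(\beta E_k-\nu\cdot q_k)\Big].\tag{20}$$
Summing over occupations yields
$$\langle n_k\rangle=\int\frac{d\Pi(\varphi)}{e^{\beta(\varphi)E_k-\nu(\varphi)\cdot q_k}\mp1},\tag{21}$$
with the upper sign for bosons. If $\Pi$ is a point mass, as for an ergodic bath, these are the usual distributions.

*Interacting modes.* For any $H_{\rm int}$, let $c^\dagger\in\mathfrak A$ create a fermion of charge $q$. Its spectral measure in $\omega_\varphi$ is $\rho=m^+_{c^\dagger}+m^-_{c^\dagger}$. Equation (8) gives
$$\omega_\varphi(c^\dagger c)=\int\frac{d\rho(E)}{e^{\beta E-\nu\cdot q}+1}.\tag{22}$$

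*Ionization.* For $\mathrm H\rightleftharpoons p+e$ there are two conserved charges, with $q_{\rm H}=q_p+q_e$. Equation (20) therefore forces $\mu_{\rm H}=\mu_p+\mu_e$. In the dilute limit this is the ordinary Saha equation. It has no factor $1/(N_e!N_p!)$, in agreement with Ref. [4].

### Reformulated fundamental statement

> *Away from zero temperature, a stationary state is in equilibrium exactly when its environment can undo every local, charge-conserving operation in the limit of vanishing energy violation. The loss of fidelity at a finite violation measures the magnitude of the temperature.*

## VII. Results

1. **An exact law.** Every thermal state satisfies Eq. (1), including at critical points and at phase coexistence. Envariance thus determines $|\beta|=(2/\delta)\operatorname{arcosh}[1/\mathcal F(\delta)]$.
2. **Equilibrium from a local symmetry.** Away from zero temperature, local envariance characterizes mixtures of grand canonical states among all stationary states, at any coupling strength.
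3. **Optimal robustness.** If $\Pi(\mathcal Z)=0$ and $\mathcal F(\delta)\ge1-\eta$ for a single $\delta$, the nonthermal weight of the bath is at most $\eta$. By part (iv) this bound cannot be improved.
4. **Quantum statistics.** Equations (21) and (22) follow without a level count or an expansion of the bath entropy.

## VIII. Discussion

Three features of the hypotheses are necessary.

- **The tolerance must be positive.** For free fermions hopping on a chain, neutral operators become asymptotically central under time evolution. The only exactly conserved local ones are therefore scalars, and every state passes the exact test.
- **The bath must be aperiodic.** Take independent spins of gap $1$, no charges, and an uncoupled qubit of gap $1/2$. An admissible $U$ lies within $O(\delta)$ of its time average. That average commutes with $H$ and with $e^{2\pi iH}$, and so preserves the qubit's level. A thermal bath is then locally envariant with arbitrary qubit populations.
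- **Cold states must be set aside.** A nondegenerate ground state with gap $\Delta E$ has $\mathcal F^2\ge1-\delta^2/(\Delta E)^2$, but no finite $\beta$.

The theorem concerns an infinite bath. It gives no bound on the size of the regions needed to approach the infimum in Eq. (5), so it complements the finite-size estimates of Refs. [7,8]. It takes the Born rule and exchange symmetry as given. Finite-size rates and a classification of the locally envariant cold states are not addressed here.

## Appendix A: Proof of Lemma 1

The argument adapts the semigroup method of passivity theory [10], where products of transitions act as virtual qubits [17].

Let $\Sigma\subset\mathbb R\times\mathbb Z^r\times\mathbb R$ consist of the triples $(E,q,s)$ with the following property. For every $\eta>0$, some $A$ on finitely many replicas has charge $q$ and band $[E-\eta,E+\eta]$, and satisfies
$$\varphi^{\otimes n}(A^\dagger A)>e^{s-\eta}\,\varphi^{\otimes n}(AA^\dagger).\tag{A1}$$
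The set $\Sigma$ is closed, contains $0$, and is stable under decreasing $s$. It is closed under addition, because both expectations multiply for operators on separate replicas. Filtering shows that
$$(E,q,s)\notin\Sigma\ \Longrightarrow\ m_A^+\le e^sm_A^-\ \text{ near }E\text{, for all }A\in\mathfrak B\text{ of charge }q.\tag{A2}$$

*Integer approximation.* Let $x=\sum_it_ix_i$ with $t_i>0$ and $x_i\in\Sigma$. Dirichlet's theorem gives arbitrarily large integers $\ell$ for which all $\ell t_i$ are arbitrarily close to positive integers. So $\ell x$ is arbitrarily close to $\Sigma$ for suitable large $\ell$.

*All frequencies occur.* Let $\Gamma$ be the projection of $\Sigma$ onto $(E,q)$. By Eq. (A2), its closure $\bar\Gamma$ contains $\operatorname{supp}m_A^+\times\{q\}$ for every $A$ of charge $q$. Since $\varphi$ is not cold, $\Gamma$ lies in no half-space through the origin. Its convex cone is therefore $\mathbb R^{1+r}$.

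For $p\in\Gamma$, approximate $-\ell p$ by an element of $\Gamma$ and add $(\ell-1)p$. This shows $-p\in\bar\Gamma$, so $\bar\Gamma$ is a closed group. If $(t,\theta)$ annihilates it, then $\alpha_t\gamma_\theta$ is trivial in the representation of $\varphi$, and hence on the simple algebra $\mathfrak B$. Aperiodicity and Pontryagin duality give $\bar\Gamma=\mathbb R\times\mathbb Z^r$.

*Thermal case.* There are neutral $A$ with arbitrarily narrow bands around $\varepsilon$ and $\varphi^{\otimes n}(A^\dagger A)>0$. Since $\varphi^{\otimes n}$ is thermal, the ratio of the two expectations in Eq. (A1) tends to $e^{\beta\varepsilon}$ as the band shrinks. A multiple of $A$ is the required $X$.

*Nonthermal case.* Suppose that $(0,0,1)$ is not in the convex cone of $\Sigma$. Separation gives a nonzero $(\kappa_0,\kappa,\lambda)$ with $\lambda\ge0$ and $\kappa_0E+\kappa\cdot q\ge\lambda s$ on $\Sigma$. Since $\Gamma$ lies in no half-space, $\lambda>0$.

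With $\beta=\kappa_0/\lambda$ and $\nu=-\kappa/\lambda$, Eq. (A2) gives $m_A^+\le e^{\beta E-\nu\cdot q}m_A^-$. The same bound for $A^\dagger$ gives equality. So $\varphi$ is thermal, a contradiction.

Hence $(0,0,1)$ lies in the cone. Integer approximation and closedness give $(0,0,s)\in\Sigma$ for every $s$. Since $\Gamma$ is dense, $(E,0,s)\in\Sigma$ for all $E$ and $s$.

We can thus find a neutral $A$ with a narrow band around $\varepsilon$ and ratio above $a/b$. Taking the adjoint of an operator with band around $-\varepsilon$, we also find an $A'$ with ratio below $a/b$. Place them on separate replicas. Their means vanish because their bands exclude zero, so their second moments add. A suitable linear combination has second moments exactly $a$ and $b$. ∎

## Appendix B: The Gaussian limit (proof of Lemma 2)

For $\beta\ne0$, define continuous functions $a,b>0$ on $K$ by $a/b=e^{\beta\varepsilon}$ and $|a-b|=1$. For $\beta=0$, put $a=b=1$.

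*One operator for all of $K$.* Fix $\eta<\varepsilon/2$. The operator that Lemma 1 gives for one $\varphi$ also works on a neighborhood of $\varphi$ in $K$. Take a finite cover with operators $A_j$, and subordinate continuous functions with $\sum_j\sigma_j^2=1$.

Let $\bar D_j$ be readouts of polynomials close to $\sigma_j$, with band $[-\eta,\eta]$. Put all these operators on separate replicas and set $X=\sum_jA_j\bar D_j$. Cross terms vanish, so
$$\psi_\varphi(X^\dagger X)=\sum_j\psi_\varphi(A_j^\dagger A_j)\,\psi_\varphi(\bar D_j^2),$$
and likewise for $XX^\dagger$. Letting $\eta\to0$, we obtain neutral $X_k$ whose bands shrink to $\varepsilon$ and whose second moments tend to $a$ and $b$ on $K$.

*Central limit.* The remaining step is the noncommutative central limit argument [18]. Choose $n_k\ge k(1+\|X_k\|^6)$. Let $B_k$ be $n_k^{-1/2}$ times the sum of $n_k$ copies of $X_k$ on disjoint blocks that avoid the first replica. Set
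$$W_k(z)=\exp i(zB_k+\bar zB_k^\dagger).$$

Write $R_l=\alpha_{t_l}(z_lX_k+\bar z_lX_k^\dagger)$, which has mean zero. By Taylor's theorem, the left side of Eq. (13), before the limit, is
$$\Big[1-\frac1{n_k}\Big(\frac12\sum_l\psi_\varphi(R_l^2)+\sum_{l<l'}\psi_\varphi(R_lR_{l'})\Big)+o(n_k^{-1})\Big]^{n_k}.\tag{B1}$$
The band condition gives $\psi_\varphi(X_k\alpha_t(X_k))=0$, together with
$$\psi_\varphi(X_k^\dagger\alpha_t(X_k))\to ae^{i\varepsilon t},\qquad\psi_\varphi(\alpha_t(X_k)X_k^\dagger)\to be^{i\varepsilon t}.$$

So Eq. (B1) converges to the Gaussian expectation for a mode $B$ with $\langle B^\dagger B\rangle=a$, $\langle BB^\dagger\rangle=b$ and $\alpha_t(B)=e^{i\varepsilon t}B$. This mode is $c^\dagger$ when $a-b=1$, $c$ when $a-b=-1$, and $\zeta$ when $a=b$. In the first two cases its mean occupation is $(e^{|\beta|\varepsilon}-1)^{-1}$, as required. ∎
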